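\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Sym}{\mathop{\mathrm{Sym}}}
\newcommand{\Alt}{\mathop{\mathrm{Alt}}}
\newcommand{\Aut}{\mathop{\mathrm{Aut}}}
\newcommand{\Out}{\mathop{\mathrm{Out}}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\POm}{\mathrm{P}\Omega}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{The finite distance-transitive digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the finite connected distance-transitive digraphs that are not undirected graphs. They are the directed cycles, the Paley tournaments, and the digraphs obtained from these by replacing each vertex with an independent set of fixed size. For a locally finite digraph of girth $g$, the same conclusion follows from transitivity on the pairs at each distance less than $g$, and this range of distances cannot be shortened.
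\end{abstract}
\maketitle

\section{Introduction}\label{intro}
A graph or digraph is {\em distance-transitive} if, for each $i$, its automorphism group is transitive on the ordered pairs of vertices at distance $i$. For finite undirected graphs, Praeger, Saxl and Yokoyama~\cite{PSY} reduced the primitive case to affine and almost simple groups, and the resulting classification programme is surveyed in~\cite{vB,Hua}. Part of~\cite{PSY} also concerns digraphs. Morris and Spiga~\cite{MS} returned to that part, and determined the digraphs of product action type, other than certain Cayley digraphs, that satisfy a weak form of $2$-distance-transitivity.

The directed classification problem goes back to Lam~\cite{Lam}. Damerell~\cite{Dam} reduced it to digraphs whose diameter is one less than their girth $g$. Bannai, Cameron and Kahn~\cite{BCK} solved it when $g$ is odd, in which case the group has odd order and so is soluble. Leonard and Nomura~\cite{LN} later proved that $g\le 8$, apart from directed cycles. As far as we know, the girths $4$, $6$ and $8$ have remained open. Arithmetic conditions alone cannot settle them: Enomoto and Mena~\cite{EM} found feasible parameters for distance-regular digraphs of girth $4$, and Liebler and Mena~\cite{LM} constructed infinitely many such digraphs.

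In this paper we complete the classification, under a hypothesis that is weaker than distance-transitivity. We write $\vec C_g$ for the directed cycle of length $g$, $\mathcal P_q$ for the Paley tournament, and $\Sigma[m]$ for the digraph obtained from $\Sigma$ by replacing each vertex with $m$ pairwise non-adjacent copies (see Section~\ref{notation}).

\begin{theorem}\label{main}
Let $\Gamma$ be a connected locally finite digraph of finite girth $g\ge 3$. The following are equivalent:
\begin{itemize}
\item[(i)] $\Gamma$ is $(g-1)$-distance-transitive;
\item[(ii)] $\Gamma$ is distance-transitive;
\item[(iii)] for some $m\ge1$, either $\Gamma\cong\vec C_g[m]$, or $g=3$ and $\Gamma\cong\mathcal P_q[m]$ for a prime power $q\equiv3\pmod 4$.
\end{itemize}
\end{theorem}

A finite vertex-transitive digraph with an arc has finite girth, and an arc-transitive digraph of girth $2$ is an undirected graph. This gives the following.

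\begin{corollary}
A finite connected distance-transitive digraph is an undirected graph, or is one of the digraphs $\vec C_g[m]$ and $\mathcal P_q[m]$. In the directed case, it is vertex-primitive only if it is a directed cycle of prime length or a Paley tournament.
\end{corollary}

For no $g$ can $g-1$ be replaced by $g-2$ in Theorem~\ref{main}; see Example~\ref{sharp}.

Two observations drive the proof for even girth. First, only one non-trivial orbital is self-paired, and it is the largest. Every involution must move vertices along this orbital, so the number of vertices is less than seven times the size of any conjugacy class of involutions. Second, the stabilizer of an arc fixes no third vertex. This rules out the centralizers of involutions as vertex stabilizers, and these account for most of the non-parabolic subgroups whose index is small enough. We use the Classification of Finite Simple Groups, through published lists of maximal subgroups and permutation characters. We do not decide whether there are further distance-{\em regular} digraphs of girth between $5$ and $8$.

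\section{Notation and basic examples}\label{notation}
Our digraphs have no loops, and a digraph is connected if its underlying graph is. We write $x\to y$ if $(x,y)$ is an arc, and $\Gamma^+(x)$, $\Gamma^-(x)$ for the sets of out-neighbours and in-neighbours of $x$. The distance $d(x,y)$ is the length of a shortest directed path from $x$ to $y$, and the {\em girth} is the length of a shortest directed cycle. We set
\[\Gamma_i=\{(x,y):d(x,y)=i\},\qquad \Gamma_i(x)=\{y:d(x,y)=i\}.\]

\begin{definition}{\rm A group $G\le\Aut(\Gamma)$ is {\em $s$-distance-transitive} on $\Gamma$ if it is transitive on $\Gamma_i$ for each $0\le i\le s$. We call $\Gamma$ $s$-distance-transitive if $\Aut(\Gamma)$ is.}
\end{definition}

\begin{example}\label{examples}{\rm
For a prime power $q\equiv3\pmod4$, the tournament $\mathcal P_q$ has vertex set $\mathbb F_q$, with $x\to y$ when $y-x$ is a non-zero square. It is arc-transitive, of girth $3$ and diameter $2$, so it is distance-transitive. The cycle $\vec C_g$ is distance-transitive as well.

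The digraph $\Sigma[m]$ has vertex set $V\Sigma\times\{1,\dots,m\}$, with $(x,i)\to(y,j)$ when $x\to y$. Let $\Sigma$ be $\vec C_g$ or $\mathcal P_q$, with girth $g$. Vertices in different fibres of $\Sigma[m]$ are at the same distance as their images in $\Sigma$, and distinct vertices in one fibre are at distance $g$. Hence $\Sym(m)\mathop{\mathrm{wr}}\Aut(\Sigma)$ is distance-transitive on $\Sigma[m]$. Thus (iii) implies (ii) in Theorem~\ref{main}, and clearly (ii) implies (i).}
\end{example}

\begin{example}\label{sharp}{\rm
Let $m\ge2$ and let $\Lambda$ be the line digraph of $\vec C_g[m]$. It has girth $g$. The automorphism group of $\vec C_g[m]$ is transitive on directed walks of length $g-1$, so $\Lambda$ is $(g-2)$-distance-transitive. If $y$ and $y'$ are distinct vertices in one fibre, then an arc ending at $y$ is at distance $g+1$ from an arc starting at $y'$. So $\Lambda$ is not listed in Theorem~\ref{main}.}
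\end{example}

We quote two results. The second is proved in~\cite{LN} for all distance-regular digraphs.

\begin{theorem}[\cite{Berg}]\label{berggren}
A finite vertex- and arc-transitive tournament with more than one vertex is a Paley tournament.
\end{theorem}

\begin{theorem}[\cite{LN}]\label{girth8}
A finite distance-transitive digraph of girth $g\ge3$ and diameter $g-1$ is a directed cycle or has $g\le8$.
\end{theorem}

\begin{remark}\label{easy}{\rm We often use the following facts.
\begin{itemize}
\item[(a)] A finite tournament with no directed triangle is a linear order. So it has no directed cycle and no non-trivial automorphism.
\item[(b)] Let $G$ be a transitive group, $\alpha$ a point and $y\in G$. If $y^2\in G_\alpha$, or if an element of $G_\alpha$ inverts $y$, then the orbital containing $(\alpha,\alpha^y)$ is self-paired.
\item[(c)] If the permutation character is multiplicity-free, then the number of its real constituents equals the number of self-paired orbitals.
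\end{itemize}}
\end{remark}

\subsection{Structure of the paper}
In Section~\ref{long} we reduce Theorem~\ref{main} to finite digraphs of diameter $g-1$. In Section~\ref{short} we study a supposed counterexample, and show that its group is almost simple. Section~\ref{almost} excludes the almost simple groups. Sections~\ref{long} and~\ref{params} are largely adapted from~\cite{Lam,Dam,LN}; we give proofs because our hypothesis is weaker and because we need the identities that arise.

\section{Reduction to diameter $g-1$}\label{long}
Let $\Gamma$ be as in Theorem~\ref{main}, and let $G$ be $(g-1)$-distance-transitive on $\Gamma$. Two vertices that are $i$ steps apart on a directed $g$-cycle are at distance $i$. So, for $1\le i\le g-1$, every pair in $\Gamma_i$ lies on a directed $g$-cycle, and
\begin{equation}\label{reverse}
d(x,y)=i\quad\text{if and only if}\quad d(y,x)=g-i.
\end{equation}
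In particular, $\Gamma$ is strongly connected.

For an arc $(x,y)$, let $a$ be the number of vertices $z$ with $x\to z\to y$. The finite digraph induced on $\Gamma^+(x)$ is vertex-transitive of in-valency $a$, so it has out-valency $a$. Arguing in the same way with $\Gamma^-(y)$, we obtain
\begin{equation}\label{aa}
|\Gamma^+(x)\cap\Gamma^+(y)|=|\Gamma^-(x)\cap\Gamma^-(y)|=a,\qquad 2a<|\Gamma^\pm(x)|.
\end{equation}

\begin{proposition}\label{twins}
$\Gamma\cong\Sigma[m]$, where $\Sigma$ is a finite distance-transitive digraph of girth $g$ and diameter $g-1$.
\end{proposition}

\begin{proof}
Call two vertices {\em twins} if they have the same in-neighbours and the same out-neighbours. Distinct twins are at distance $g$. Conversely, suppose that $d(x,y)=g$; we show that $x$ and $y$ are twins. By~\eqref{reverse}, $d(y,x)\ge g$.

Form a bipartite graph with parts $\Gamma^-(x)$ and $\Gamma^+(x)$, joining $w\in\Gamma^-(x)$ to $z\in\Gamma^+(x)$ when $d(w,z)=2$. By~\eqref{aa}, each vertex is joined to more than half of the other part, so this graph is connected. Let $w$ and $z$ be joined, so that $d(z,w)=g-2$.

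If $w\to y$, then $d(z,y)\le g-1$. Equality holds because $d(x,y)=g$, and so $y\to z$. Likewise, if $y\to z$, then $d(y,w)\le g-1$. Equality holds because $d(y,x)\ge g$, and so $w\to y$.

The vertex preceding $y$ on a shortest path from $x$ lies in $\Gamma^-(x)\cap\Gamma^-(y)$, by~\eqref{reverse}. Connectedness now gives $\Gamma^\pm(x)\subseteq\Gamma^\pm(y)$, and these sets have equal sizes. So $x$ and $y$ are twins.

It follows that no pair is at distance $g+1$, and hence $\Gamma$ is finite. Take $\Sigma$ to be the quotient of $\Gamma$ by the twin relation.
\end{proof}

If $\Sigma$ has out-valency $1$, it is $\vec C_g$. If $g=3$, it is a tournament, and Theorem~\ref{berggren} applies. So Theorem~\ref{main} will follow once we show that the remaining case does not occur.

\section{The case of diameter $g-1$}\label{short}
For the rest of the paper we assume, towards a contradiction, that $G\le\Aut(\Gamma)$ is distance-transitive on a finite digraph $\Gamma$ of girth $g\ge4$, diameter $g-1$ and out-valency $k\ge2$. By Theorem~\ref{girth8}, $g\le8$. We fix an arc $(\alpha,\beta)$, and write
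\[\Omega=V\Gamma,\qquad v=|\Omega|,\qquad H=G_\alpha,\qquad k_i=|\Gamma_i(\alpha)|.\]
The orbitals of $G$ are $\Gamma_0,\dots,\Gamma_{g-1}$, and $\Gamma_i$ is paired with $\Gamma_{g-i}$. In particular, $k_i=k_{g-i}$ and
\begin{equation}\label{one}
\text{$G$ has at most one non-trivial self-paired orbital.}
\end{equation}

\subsection{Parameters and primitivity}\label{params}
Let $A_i$ be the adjacency matrix of $\Gamma_i$ and let $A=A_1$. For $(x,y)\in\Gamma_i$, let $c_i$ be the number of out-neighbours of $x$ at distance $i-1$ from $y$, and let $p_i=|\Gamma^+(x)\cap\Gamma^+(y)|$.

For $i\le g-2$, the matrix $AA_i$ is the sum of $c_{i+1}A_{i+1}$ and a combination of $A_0,\dots,A_i$. So each $A_i$ is a polynomial in $A$. Hence these matrices commute, and the permutation character $\pi$ of $G$ is multiplicity-free. In particular $AA^{\top}=A^{\top}A$, so $p_i$ also counts common in-neighbours. Similarly, $c_i$ also counts the in-neighbours of $y$ at distance $i-1$ from $x$.

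Extending a shortest path by one step shows that $c_1\le c_2\le\dots\le c_{g-1}$, and $c_{g-1}=k-a$ by~\eqref{reverse} and~\eqref{aa}. Counting the arcs from $\Gamma_i(\alpha)$ to $\Gamma_{i+1}(\alpha)$ with the help of~\eqref{reverse}, we get
\begin{equation}\label{ki}
k_{i+1}c_{i+1}=k_ic_{g-i}\qquad(1\le i\le g-2).
\end{equation}
Thus $k_1\le k_2\le\dots\le k_{\lfloor g/2\rfloor}$.

In what follows, sums over $j$ run from $2$ to $g-2$. We have
\[A^2=aA+c_2A_2,\qquad AA^{\top}=kI+a(A+A^{\top})+\sum_jp_jA_j.\]
Taking row sums gives
\begin{equation}\label{rows}
k_2c_2=k(k-a),\qquad \sum_jk_jp_j=k(k-1-2a).
\end{equation}
As $A$ commutes with $A^\top$, the matrices $A^2$ and $AA^\top$ have the same sum of squared entries. This gives
\begin{equation}\label{squares}
k_2c_2^2=k^2+ka^2+\sum_jk_jp_j^2.
\end{equation}

\begin{lemma}\label{strict}
We have $a>0$. Moreover, $p_j<c_2$ and $k_j>k$ for $2\le j\le g-2$.
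\end{lemma}

\begin{proof}
By~\eqref{rows}, $k_2p_j\le k_jp_j<k_2c_2$, so $p_j<c_2$.

If $a=0$, then~\eqref{rows} and~\eqref{squares} give $k^2c_2\le k^2+(c_2-1)k(k-1)$. So $c_2=1$ and every $p_j$ is zero. Now~\eqref{rows} gives $k=1$, a contradiction.

It remains to show that $k_2\ne k$. If $k_2=k$, then $c_2=k-a=c_{g-1}$, so every $k_j$ equals $k$ by~\eqref{ki}. Put $e=k-1-2a$. Then $\sum_jp_j=e$, and~\eqref{squares} reads $ke=\sum_jp_j^2\le e^2$. Hence $e=0$. So $\Gamma^+(\alpha)$ induces a tournament of out-valency $a>0$. This contradicts Remark~\ref{easy}(a), since $g\ge4$.
\end{proof}

\begin{lemma}\label{primitive}
$G$ is primitive on $\Omega$.
\end{lemma}

\begin{proof}
Suppose that $B$ is a non-trivial block containing $\alpha$, and let $S=\{i:\Gamma_i(\alpha)\subseteq B\}$. Considering three vertices on a directed $g$-cycle, we see that $S$ is a subgroup of $\mathbb Z_g$. It is non-trivial and does not contain $1$. As $g\le8$, either $2\in S$, or $S=\{0,g/2\}$.

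Let $r$ be the number of blocks that meet $\Gamma^+(\alpha)$; each contains $k/r$ out-neighbours of $\alpha$. Since $\Gamma^+(\alpha)$ contains an arc and $1\notin S$, we have $r\ge2$. If $2\in S$, then $\beta$ has $k-a>k/2$ out-neighbours in $B$, contradicting $r\ge2$. So $S=\{0,h\}$ with $h=g/2$.

The matrix $A$ commutes with $I+A_h$. Hence, if there is an arc from a block $B'$ to a block $B''$, then every vertex of $B'$ has an out-neighbour in $B''$ and every vertex of $B''$ has an in-neighbour in $B'$.

Let $x$ lie in one of the $r$ blocks meeting $\Gamma^+(\alpha)$, and put $i=d(\alpha,x)$. Then $1\le i\le h+1$ and $i\ne h$. Suppose that $2\le i<h$. There is a directed path of length $h-i$ from $x$ to $B$. By the previous paragraph, there is then a directed walk of length $1+h-i<h$ from $\alpha$ to $B$, which is impossible. Thus $i\in\{1,h+1\}$. Therefore $r(1+k_h)\le k+k_{h+1}\le2k_h$, again contradicting $r\ge2$.
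\end{proof}

\subsection{Arc stabilizers}
The next lemmas are directed counterparts of arguments with small subdegrees and central involutions that van Bon~\cite{vBinv} used for undirected graphs.

\begin{lemma}\label{fix}
$G_{\alpha\beta}$ fixes no vertex other than $\alpha$ and $\beta$.
\end{lemma}

\begin{proof}
Let $F$ be the set of vertices fixed by $L=G_{\alpha\beta}$. For distinct $x,y\in F$ we have $|G_x:G_{xy}|\le|G_x:L|=k$. By Lemma~\ref{strict}, $x$ and $y$ are adjacent and $G_{xy}=L$. So $F$ induces a tournament. An element of $G$ mapping one arc of $F$ to another normalizes $L$, and hence preserves $F$. By Remark~\ref{easy}(a), this tournament has only one arc.
\end{proof}

\begin{lemma}\label{faithful}
An automorphism $\sigma$ of $\Gamma$ that fixes $\alpha$ and every vertex of $\Gamma^+(\alpha)$ is trivial.
\end{lemma}

\begin{proof}
Let $\gamma\in\Gamma_2(\alpha)$. The vertices of the $\langle\sigma\rangle$-orbit of $\gamma$ have $c_2$ common in-neighbours in $\Gamma^+(\alpha)$. As $p_j<c_2$ for $2\le j\le g-2$, this orbit induces a tournament. By Remark~\ref{easy}(a), $\sigma$ fixes $\gamma$. So $\sigma$ fixes $\Gamma^+(x)$ pointwise for each $x\in\Gamma^+(\alpha)$, and the result follows by strong connectedness.
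\end{proof}

\begin{proposition}\label{reduction}
$G$ is almost simple and $g\in\{4,6,8\}$.
\end{proposition}

\begin{proof}
We use the O'Nan--Scott theorem~\cite{LPS}. Suppose that $G$ is affine. Then $\Omega=\mathbb F_p^n$, with $\alpha=0$ and $H$ linear. The group $G_{\alpha\beta}$ fixes every multiple of $\beta$, so $p=2$ by Lemma~\ref{fix}. But then translation by $\beta$ reverses the arc $(\alpha,\beta)$.

Suppose that $G$ is of product action or twisted wreath type. Then $\Omega=\Delta^m$ with $m\ge2$, the group $G$ preserves Hamming distance (as in~\cite{MS}), and $G$ contains $M^m$ for some $M\le\Sym(\Delta)$ of even order. Let $t\in M$ be an involution. The elements $(t,1,\dots,1)$ and $(t,t,1,\dots,1)$ interchange pairs of vertices at Hamming distance $1$ and $2$ respectively. This contradicts~\eqref{one}.

Suppose that $G$ is of simple diagonal type, with socle $T^m$ and $m\ge2$. The vertices are the cosets $D(x_1,\dots,x_m)$ of the diagonal subgroup $D$, with $\alpha=D$. The set of orders of the elements $x_i^{-1}x_j$ is constant on each $H$-orbit. If $x\in T$ is conjugate to its inverse, then an element of $D$ inverts $(x,1,\dots,1)$, and this gives a self-paired orbital. We may take $x$ of order $2$ and, by the Baer--Suzuki theorem, of odd order greater than $1$. This again contradicts~\eqref{one}.

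So $G$ is almost simple. It contains an involution, and hence has a non-trivial self-paired orbital. Therefore $g$ is even.
\end{proof}

\section{The case where $G$ is almost simple}\label{almost}
Let $T$ be the socle of $G$, so that $T\le G\le\Aut(T)$ and $G=TH$. Put $H_0=H\cap T$ and $\kappa=k_{g/2}$. By~\eqref{one} and Remark~\ref{easy}(c),
\begin{equation}\label{real}
\text{$\pi$ has exactly two real constituents and at least two non-real ones.}
\end{equation}

\begin{lemma}\label{count}
Let $C$ be a conjugacy class of involutions of $G$. Then $\kappa$ divides both $|H|$ and $|C\setminus H|$. Moreover, $v<7\kappa$, and $\kappa$ is odd if $v$ is even. In particular,
\begin{equation}\label{star}
v<7|H|\qquad\text{and}\qquad v<7|C|.
\end{equation}
\end{lemma}

\begin{proof}
As $H$ is core-free, $C\setminus H$ is non-empty. By Remark~\ref{easy}(b), $t\mapsto\alpha^t$ maps $C\setminus H$ into $\Gamma_{g/2}(\alpha)$. This map commutes with the action of $H$, which is transitive on $\Gamma_{g/2}(\alpha)$. So its fibres have equal size, and the first assertion follows.

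Next, $v=1+2k+\sum_jk_j\le1+2(\kappa-1)+(g-3)\kappa<7\kappa$. Finally, $v-1-\kappa$ is even because $k_i=k_{g-i}$.
\end{proof}

\begin{lemma}\label{central}
No non-identity element of $\Aut(T)$ centralizes $H$.
\end{lemma}

\begin{proof}
Suppose that $\sigma\in\Aut(T)$ centralizes $H$. Then $\sigma$ normalizes $G=TH$, so it acts on the set $\Omega$ of cosets of $H$, fixing $\alpha$ and permuting the orbitals of $G$. For each $x\in\Gamma^+(\alpha)$, the vertex $x^\sigma$ is fixed by $G_{\alpha x}$. So $x^\sigma=x$ by Lemma~\ref{fix}. Thus $\sigma$ fixes an arc, and hence is an automorphism of $\Gamma$. By Lemma~\ref{faithful} it acts trivially on $\Omega$. Therefore $\sigma$ centralizes $T$, and $\sigma=1$.
\end{proof}

Tables~\ref{characters} and~\ref{divisors} collect small actions that arise below. We exclude them first, together with three others. The data on these groups are from~\cite{ATLAS}; see also~\cite{BvM}.

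\begin{table}[ht]
\caption{Actions with too many self-paired orbitals}\label{characters}
{\small
\begin{tabular}{lll}
$T$&$v$&the action of $T$\\\hline
$\Alt(7)$, $\Alt(8)$&$15$&rank $2$\\
$\Alt(9)$; $\PSL(3,4)$; $\PSU(3,5)$&$120$; $56$; $50$&rank $3$\\
$\PSp(4,3)$; $\PSU(4,3)$; $\PSU(6,2)$&$27$; $162$; $1408$&rank $3$\\
$G_2(3)$; $G_2(4)$&$351$; $416$&rank $3$\\
$\Alt(11)$&$2520$&$1+132+462+825+1100$\\
$\Alt(12)$&$2520$&$1+132+462+1925$\\
$\PSU(3,3)$, with $H_0=4^2{:}\Sym(3)$&$63$&$1+14+21+27$\\
$\PSU(3,5)$&$175$&$1+21+28+125$\\
$\PSU(4,3)$&$567$&$1+21+90+140+315$\\
$\POm^+(8,2)$&$960$&$1+84+175+700$\\
$\POm^+(8,3)$&$28431$&$1+260+260+260+9450+18200$\\
$G_2(3)$&$378$&$1+91+104+182$\\
$F_4(2)$&$69888$&$1+1105+1377+23205+44200$\\
${}^2F_4(2)'$&$1600$&subdegrees $1,312,351,936$
\end{tabular}}
\end{table}

\begin{table}[ht]
\caption{Actions excluded by Lemma~\ref{count}}\label{divisors}
{\small
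\begin{tabular}{llrrr}
$T$&$H_0$&$v$&$|C\setminus H|$&$\kappa$ divides\\\hline
$\Alt(9)$&order $216$&$840$&&$27$\\
$\Alt(10)$&$M_{10}$&$2520$&&$45$\\
$\PSL(3,4)$&$7{:}3$&$960$&&$63$\\
$\PSU(3,4)$&$5^2{:}\Sym(3)$&$416$&$195-15$&$15$\\
$\PSU(3,5)$&$\PSL(2,7)$&$750$&&$63$\\
$\PSU(3,5)$&order $72$ (two types)&$1750$&&$27$\\
$\PSU(4,3)$&$\Alt(7)$&$1296$&$2835-105$&$105$\\
$\POm^+(8,3)$&$G_2(3)$&$1166400$&$568620$&$142155$\\
$\POm^+(8,5)$&$G_2(5)$&$1521000000$&$460687500$&$115171875$\\
$\POm^-(10,2)$&$\Alt(12)$&$104448$&$19635$&$1155$\\
$\mathrm{Sz}(8)$&$13{:}4$&$560$&&$39$\\
$G_2(3)$&$2^3{\cdot}\PSL(3,2)$&$3159$&$7371-91$&$112$\\
$G_2(3)$&$\PSL(2,13)$&$3888$&&$273$\\
${}^2F_4(2)'$&$\PSL(2,25)$&$2304$&$1755$ or $1755-325$&$195$
\end{tabular}}
\end{table}

\begin{lemma}\label{small}
The action of $T$ is not in Table~\ref{characters} or Table~\ref{divisors}. Also, $(T,v)$ is not $(\PSL(3,3),144)$, $(\PSU(3,3),36)$ or $(\PSU(4,3),8505)$.
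\end{lemma}

\begin{proof}
The sums in Table~\ref{characters} give the degrees of the constituents of $\pi|_T$. If a degree occurs once, then exactly one constituent of $\pi$ lies over the corresponding character, and it is real. So each of these rows contradicts~\eqref{real}. The rows of rank at most $3$ contradict $g\ge4$, and the last row contradicts~\eqref{one}.

In Table~\ref{divisors} we use the facts that $\kappa$ divides $|H_0||\Out(T)|$, that $\kappa$ is odd when $v$ is even, and that $\kappa$ divides $|C\setminus H|$ where this number is given. For $\POm^+(8,q)$, the group $G$ contains a triality. Here $C$ is the class of an involution that is $-1$ on a $2$-space and $1$ on its orthogonal complement; it misses $G_2(q)$, whose involutions have two eigenspaces of dimension $4$. For $\POm^-(10,2)$, the class $C$ consists of the long root elements, and it misses $\Alt(12)$. In every row $7\kappa\le v$, contrary to Lemma~\ref{count}.

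For $\PSL(3,3)$ we have $H_0=13{:}3$. An element of order $3$ in $H_0$ fixes $144\cdot26/624=6$ vertices, so $T$ has five suborbits of length $13$. One of them must be self-paired. Hence $\kappa$ divides $26$. As $\kappa$ is odd, $v<7\cdot13$, which is false.

For $\PSU(3,3)$ the subdegrees of $T$ are $1,7,7,21$. So $g=4$, $k=7$ and $k_2=21$. Now~\eqref{rows} reads $3c_2=7-a$ and $3p_2=6-2a$, and these are incompatible modulo $3$.

For $\PSU(4,3)$ we have $|H_0|=384$, so $\kappa$ divides $3072$. Since $7\kappa>8505$, it is a multiple of $1536$. But the $2835$ involutions of $T$ form one class $C$, and $2835-384<|C\setminus H|\le2835$.
\end{proof}

\subsection{$T$ is alternating or sporadic}
We regard $\Alt(5)$ and $\Alt(6)$ as $\PSL(2,5)$ and $\PSL(2,9)$.

\begin{lemma}\label{alt}
$T$ is neither sporadic nor $\Alt(n)$ with $n\ge7$.
\end{lemma}

\begin{proof}
Breuer and Lux~\cite{BL} list the multiplicity-free permutation characters of the sporadic groups and their automorphism groups. None of the primitive ones of rank $4$, $6$ or $8$ satisfies~\eqref{real}.

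Let $T=\Alt(n)$. All characters of $\Sym(n)$ are real, so $G=T$. If $H$ is intransitive on the $n$ points, then every orbital is self-paired. If $H$ is imprimitive, then $n\ge8$ and $H$ has at least three orbits on $4$-subsets. The permutation character on $4$-subsets is multiplicity-free with real constituents, so this contradicts~\eqref{real}.

Thus $H$ is primitive on the $n$ points. Taking the double transpositions for $C$, we get $v<21\binom n4$. Bochert's bound $2v\ge\lfloor(n+1)/2\rfloor!$ gives $n\le16$. By the list of primitive groups of these degrees (see~\cite{DM} for both results), $(n,v)$ is one of $(7,15)$, $(8,15)$, $(9,120)$, $(9,840)$, $(10,2520)$, $(11,2520)$ and $(12,2520)$. Lemma~\ref{small} excludes them all.
\end{proof}

\subsection{$T$ is of Lie type}
Let $T$ be of Lie type over $\mathbb F_q$. We regard $\PSL(3,2)$, $\PSU(4,2)$, $G_2(2)'$ and ${}^2G_2(3)'$ as $\PSL(2,7)$, $\PSp(4,3)$, $\PSU(3,3)$ and $\PSL(2,8)$ respectively. The group $\PSL(4,2)\cong\Alt(8)$ has been dealt with. We write $\PSL^+=\PSL$ and $\PSL^-=\PSU$, and we are free to conjugate $G$ and $H$ by an element of $\Aut(T)$.

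\begin{lemma}\label{parabolic}
$H_0$ is not parabolic.
\end{lemma}

\begin{proof}
Suppose that $H_0$ corresponds to the parabolic subgroup $W_J$ of the Weyl group $W$. Let $s$ be a simple reflection outside $W_J$, and let $w_0$ be the longest element. Both are involutions, so they give self-paired orbitals of $T$. The orbital of $w_0$ is $G$-invariant, so~\eqref{one} forces $w_0\in W_JsW_J$. Since $w_0$ is the greatest element in the Bruhat order, $W=W_J\cup W_JsW_J$. Thus $T$ is $2$-transitive, a contradiction.

For ${}^2F_4(2)'$, the subdegrees $10$ and $80$, or $12$ and $96$, each occur once. This contradicts~\eqref{one} directly.
\end{proof}

\begin{remark}\label{centraltype}{\rm
Lemma~\ref{central} excludes the following types of subgroup $H$.
\begin{itemize}
\item[(a)] For every $q$: subfield subgroups and their twisted analogues of index $2$; symplectic and orthogonal subgroups of $\PSL^\pm(n,q)$; the subgroups $F_4(q)$ of $E_6^\pm(q)$; and the subgroups $G_2(q)$ of ${}^3D_4(q)$. In each case $N_{\Aut(T)}(H_0)$ centralizes a field, graph or graph-field automorphism.
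\item[(b)] For $q$ odd: all centralizers of involutions of $\Aut(T)$. In a classical group these include the stabilizers of a non-degenerate subspace, of a decomposition into two subspaces, and of a quadratic extension field structure. In an exceptional group they include the subgroups of types $A_1A_1$ in $G_2$ and ${}^3D_4$, $B_4$ in $F_4$, $D_5T_1$ in $E_6^\pm$, $E_6T_1$ in $E_7$, and $E_7A_1$ in $E_8$.
\end{itemize}}
\end{remark}

\begin{lemma}\label{even}
Suppose that $q$ is even and $T$ is classical. Then $H$ is not the stabilizer of any of the following:
\begin{itemize}
\item[(i)] a decomposition $U\oplus U'$ with $\dim U<\dim U'$, for $T$ linear;
\item[(ii)] a non-degenerate subspace, for $T$ unitary, symplectic or orthogonal, including $\PSL^\pm(4,q)$ regarded as $\POm^\pm(6,q)$;
\item[(iii)] a non-singular vector, for $T$ orthogonal;
\item[(iv)] a quadratic form, for $T=\Sp(n,q)$ with $n\ge2$.
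\end{itemize}
\end{lemma}

\begin{proof}
(i) A transvection whose axis contains $U'$ and whose centre lies in $U'$ moves $U$ and fixes $U'$. A transvection interchanging a basis vector of $U$ with a basis vector of $U'$ moves both summands. Both elements are involutions, so we have contradicted~\eqref{one}.

(ii) Let $U$ be the subspace, chosen with $\dim U\le\dim U^\perp$. There are isometric non-degenerate subspaces $L\le U$ and $L'\le U^\perp$, of dimension $1$ in the unitary case and $2$ otherwise. An involution $t\in T$ interchanges them and centralizes $(L+L')^\perp$. Then $U+U^t=U\oplus L'$ is non-degenerate.

Now take a non-zero $u\in U$ and a non-zero singular vector $s\in U^\perp$. The Eichler transformation $y\in T$ determined by $u$ and $s$ maps each $x\in U$ to $x+(x,u)s$. So $y^2$ fixes $U$, and $U+U^y=U\oplus\langle s\rangle$ is degenerate. Thus $t$ and $y$ give different self-paired orbitals.

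(iii) By Witt's lemma, two vectors of norm $1$ are interchanged by an isometry. Multiplying by a reflection that fixes both, if necessary, we may take this isometry in $T$. So every orbital is self-paired.

(iv) Two forms of the same type may be written as $Q$ and $Q+(\,\cdot\,,u)^2$, where $Q(u)$ has absolute trace $0$. Choose $\lambda$ with $\lambda^2Q(u)+\lambda=1$. The transvection $x\mapsto x+\lambda(x,u)u$ interchanges the two forms. So every orbital is self-paired.
\end{proof}

\begin{lemma}\label{families}
None of the following holds:
\begin{itemize}
\item[(i)] $T=\PSL(2,q)$ with $q$ prime or $q=9$, and $H_0$ is $\Alt(4)$, $\Sym(4)$ or $\Alt(5)$;
\item[(ii)] $T=\Omega(7,q)$, or $T=\Sp(6,q)$ with $q$ even, and $H_0=G_2(q)$;
\item[(iii)] $T=G_2(q)$ and $H_0=\SL^\pm(3,q).2$;
\item[(iv)] $T=F_4(q)$ with $q$ even, and $H_0=\Sp(8,q)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $q=9$ the rank is at most $3$. For $q$ prime, $G$ has non-real irreducible characters only when $G=T$ and $q\equiv3\pmod4$. There are then two of them, of degree $(q-1)/2$. No irreducible character has degree greater than $q+1$, so~\eqref{real} gives $v\le2q+1$. This leaves only the $2$-transitive actions of degrees $7$ and $11$.

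For (ii) and (iii) we use the split octonions $\mathbb O$ over $\mathbb F_q$, with $\Aut(\mathbb O)=G_2(q)$; see~\cite{SV}.

(ii) Through the spin representation, $\Omega$ is the set of octonions of norm $1$, taken modulo $\pm1$, and $H_0=\Aut(\mathbb O)$. This group is transitive on the non-scalar octonions of given trace and norm. So the $T$-orbital of a pair of distinct vertices is determined by their inner product, up to sign. Every orbital is therefore self-paired.

(iii) Table~\ref{characters} covers $q=3$, so let $q\ge4$. We may identify $\Omega$ with an isomorphism class of two-dimensional composition subalgebras $\mathbb F_q[x]$. Choose the generators $x$ to have a fixed norm, and to have trace $0$ or $1$ according as $q$ is odd or even. If two such elements $x,y$ generate a quaternion subalgebra, then interchanging them is an automorphism of that subalgebra, and it extends to $\mathbb O$. So the corresponding orbital is self-paired.

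For $q\ge5$ odd, such pairs exist both with $x\perp y$ and with $x\not\perp y$. For $q$ even, they are the pairs with inner product outside $\mathbb F_2$, and they exist as $q\ge4$. In the latter case a long root involution gives a second self-paired orbital, with inner product $0$. Either way~\eqref{one} fails.

(iv) Table~\ref{characters} covers $q=2$, so let $q\ge4$. We may take $H_0=B_4(q)$. Let $C$ be the class of long root elements. Then
\[|C\setminus H|=(q^8-1)(q^8+q^4+1)-(q^8-1)(q^4+q^2+1)=q^2(q^6-1)(q^8-1).\]
Here $v=q^8(q^8+q^4+1)$ is even, so $\kappa$ is odd. Hence $\kappa<q^{14}$ and $7\kappa<v$, contrary to Lemma~\ref{count}.
\end{proof}

It remains to see that~\eqref{star} leaves nothing else. For $T\ne\PSL(2,q)$ we apply it to the class $C$ in Table~\ref{classes}. When $q$ is even, $C$ consists of long root involutions. When $q$ is odd and $T$ is classical, $C$ is represented by an involution with an eigenspace of dimension $2$, except that for $\Omega(2m+1,q)$, including $\PSp(4,q)=\Omega(5,q)$, we take an eigenspace of dimension $1$.

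\begin{table}[ht]
\caption{Upper bounds on $|C|$. Here $\eta=\pm1$ and $\eta\equiv q\pmod4$. Graph automorphisms in $G$ multiply the entry by $2$ for $\PSp(4,q)$ and $F_4(q)$ with $q$ even, and by at most $3$ for $\POm^+(8,q)$ with $q$ odd.}\label{classes}
{\small\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lll}
$T$&$q$ even&$q$ odd\\\hline
$\PSL^\epsilon(3,q)$&$(q+\epsilon)(q^3-\epsilon)$&$q^2(q^2+\epsilon q+1)$\\
$\PSL^\epsilon(n,q)$, $n\ge4$&$\frac{(q^n-\epsilon^n)(q^{n-1}-\epsilon^{n-1})}{q-\epsilon}$&$2q^{4n-8}$\\
$\PSp(4,q)$&$q^4-1$&$q^2(q^2+1)/2$\\
$\PSp(n,q)$, $n\ge6$&$q^n-1$&$\frac{q^{n-2}(q^n-1)}{q^2-1}$\\
$\Omega(2m+1,q)$&&$q^m(q^m+1)/2$\\
$\POm^\epsilon(2m,q)$&$\frac{(q^m-\epsilon)(q^{2m-2}-1)(q^{m-2}+\epsilon)}{q^2-1}$&$\frac{q^{2m-2}(q^m-\epsilon)(q^{m-1}+\epsilon\eta)}{2(q-\eta)}$\\
$\mathrm{Sz}(q)$, ${}^2G_2(q)$&$(q-1)(q^2+1)$&$q^2(q^2-q+1)$\\
$G_2(q)$&$q^6-1$&$q^4(q^4+q^2+1)$\\
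${}^3D_4(q)$&$(q^2-1)(q^8+q^4+1)$&$q^8(q^8+q^4+1)$\\
${}^2F_4(q)'$&$(q^2-1)(q^3+1)(q^6+1)$&\\
$F_4(q)$&$(q^8-1)(q^8+q^4+1)$&$q^8(q^8+q^4+1)$\\
$E_6^\pm(q)$, $E_7(q)$, $E_8(q)$&$2q^{22}$, $2q^{34}$, $2q^{58}$&$2q^{32}$, $2q^{54}$, $2q^{112}$
\end{tabular}}
\end{table}

\begin{lemma}\label{list}
Every core-free maximal subgroup $H$ of $G$ that satisfies~\eqref{star} occurs in Remark~\ref{centraltype} or in one of Lemmas~\ref{small},~\ref{parabolic},~\ref{even} and~\ref{families}, up to conjugacy in $\Aut(T)$.
\end{lemma}

\begin{proof}
This is a comparison of orders with the known lists of maximal subgroups. These lists include the subgroups $H$ for which $H_0$ is not maximal in $T$.

Let $T$ be classical of dimension $n\ge13$. By~\cite{Lie}, either $H$ is geometric, or $H$ has socle $\Alt(n+1)$ or $\Alt(n+2)$, or $|H|<q^{3n}$ (with $q^2$ in place of $q$ for unitary groups). In the last two cases $v>7|C|$. The order formulae of~\cite[Chapter~4]{KL} give the same inequality for all irreducible geometric subgroups, except the orthogonal subgroups of $\Sp(n,q)$ with $q$ even. These subgroups and the reducible ones occur in Lemmas~\ref{parabolic} and~\ref{even} and Remark~\ref{centraltype}.

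Let $T$ be $F_4(q)$, $E_6^\pm(q)$, $E_7(q)$ or $E_8(q)$. The inequality $|H_0|>|T|/(7|C|)$ makes $|H_0|$ greater than $q^{24}$, $q^{37}$, $q^{64}$ or $q^{110}$ respectively. The maximal subgroups above these bounds are listed in~\cite{LS}. Those with $v<7|C|$ are parabolic, or occur in Remark~\ref{centraltype} or Lemma~\ref{families}(iv).

For classical groups with $n\le12$, and for $\mathrm{Sz}(q)$, ${}^2G_2(q)$, $G_2(q)$ and ${}^3D_4(q)$, we use the tables of~\cite[Chapter~8]{BHR}. For ${}^2F_4(q)'$ we use~\cite{Mal,ATLAS}. First remove the families in Remark~\ref{centraltype} and Lemmas~\ref{parabolic},~\ref{even} and~\ref{families}, together with their images under graph automorphisms. Every remaining subgroup that satisfies~\eqref{star} then occurs in Lemma~\ref{small}.

To help with this check, we record the pairs $(T,v)$ that fail most narrowly. The inequality $v<7|H|$ fails for
\[(\PSL(2,49),980),\ (\PSU(3,4),1600),\ (\PSU(3,8),34048),\ (\PSU(4,5),568750),\]
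where $|H|$ is at most $120$, $156$, $2916$ and $51840$ respectively. The inequality $v<7|C|$ fails for
\begin{gather*}
(\PSU(5,2),1408),\ (\PSp(4,4),4896),\ (\PSp(4,5),4875),\ (\Omega(7,3),3159),\\
(\POm^+(8,2),11200),\ (\POm^+(8,2),12096),\ ({}^2F_4(2)',12480),
\end{gather*}
where $|C|$ is $165$, $510$, $325$, $351$, $1575$, $1575$ and $1755$ respectively. It also fails for $(\POm^+(8,3),3838185)$, since there $G$ preserves a natural module and so we may take $|C|=189540$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Example~\ref{examples}, it is enough to show that (i) implies (iii). Assume (i), and write $\Gamma\cong\Sigma[m]$ as in Proposition~\ref{twins}.

Suppose that $\Sigma$ has girth at least $4$ and out-valency at least $2$. By Proposition~\ref{reduction}, its automorphism group is almost simple. By Lemma~\ref{alt} the socle is of Lie type. By Lemmas~\ref{count} and~\ref{list}, the vertex stabilizer is one of the subgroups that we have excluded, a contradiction.

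So $\Sigma$ is a directed cycle or a tournament, and Theorem~\ref{berggren} gives (iii).
\end{proof}

\end{document}
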